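# Constructive expansion for vector and matrix field theories: Borel summability uniformly in $N$ up to dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove analyticity and Borel summability of the free energy of $N$-component bosonic fields on a torus, with bounds uniform in $N$ and in the ultraviolet cut-off. We treat quartic interactions in dimensions $d\le3$ and interactions of any even degree in $d\le2$. The radius of the analyticity domain is set by the Gaussian mean of a norm adapted to the coupling tensor. For the quartic tensors of Erbin, Lahoche and Tamaazousti, their cardioid is replaced by a sector of any half-angle below $3\pi/2$, the radius can grow by a factor $N/\ln N$, and $d=3$ is included. In particular, the $O(N)$ model and the Hermitian multi-matrix $\phi^4$ models in two and three dimensions are Borel summable uniformly in the 't Hooft scaling.

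## I. Introduction

One task of constructive field theory is to recover an interacting model from its divergent perturbation series. By Nevanlinna's theorem, this requires an analyticity domain and a factorial bound on Taylor remainders. When the field has many components, both should survive the large $N$ limit. This is delicate because the free energy has size $N$. At complex coupling the partition function can then be exponentially smaller than the integral of the modulus of its integrand.

Erbin, Lahoche and Tamaazousti [1] studied general quartic coupling tensors with the loop vertex expansion (LVE). They assume that the tensor is positive as a matrix on pairs of indices, with largest eigenvalue $\lambda_0^2$. For relativistic bosons in $d\le2$, their Proposition 1 states Borel summability in the cardioid
$$|u|\le \frac{\mathcal O(1)}{N\lambda_0^2}\cos^2\Big(\frac{\arg u}{2}\Big).\tag{1.1}$$
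They do not treat $d=3$, and they leave higher degrees open.

Other earlier results fall into three groups.

- For one scalar field, Borel summability is classical in $d=2$ [2] and $d=3$ [3]. The LVE has been applied to $\phi^4_2$ in [4] and, recently, to its cumulants in [5].
- For $O(N)$ vector models, summability was studied in finite volume in $d=2$ in [6], and in $d=0$ in [7]. Bounds uniform in $N$ at real coupling were obtained by stochastic quantization in $d=2,3$ [8].
- For matrix integrals, that is $d=0$, domains uniform in the matrix size are known for quartic [9] and higher monomial [10] interactions.

We have not found a summability theorem uniform in $N$ for any local model in $d=3$, or for the local matrix theory in $d=2$. This paper proves one theorem which contains these cases.

The proof does not use the LVE. We solve Polchinski's equation [11] to a high finite order, with majorants in the spirit of [12], and we use this approximate solution as a complex drift for the field. Treating the scale as a Brownian time follows Barashkov and Gubinelli [13], and driving the field by an approximate effective potential follows [14]. Separating small and large fields with a scale-dependent threshold goes back to [15]. We describe large fields by a variant of the Doob–Föllmer drift [16]. The new step is to rotate this drift into the complex plane and to absorb it, scale by scale, into the small field. The resulting terms telescope to the stable bare interaction, with errors independent of $N$.

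Our results concern the free energy of relativistic bosons in finite volume. The volume may be exponentially large in the vector or matrix size, but we do not take the thermodynamic limit at fixed $N$. We do not address the fermionic statements of [1].

Section II gives the models and the statements, and Section III the proofs. Appendix A proves a conditioning lemma, and Appendix B recalls Nevanlinna's theorem.

## II. The models and main statements

### A. The models and their counterterms

Let $\Lambda$ be a rectangular torus of dimension $d\le3$ with sides at least $1$. For $d=0$ it is a point and $|\Lambda|=1$. The field is $\phi:\Lambda\to\mathbb R^N$ and its mass is $1$. A complex component counts as two real ones.

The interaction is a real homogeneous polynomial $P(a)=\mathcal W(a,\dots,a)$ of degree $2q\ge4$, where $\mathcal W$ is symmetric and multilinear. If $d=3$ we take $q=2$. These are all the super-renormalizable even degrees. We set
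$$h=2q-2.$$

Fix a smooth nonincreasing function $\chi$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. For an integer cut-off $J\ge1$, define
$$\Gamma_t=\chi\big(4^{-t}(1-\Delta)\big)(1-\Delta)^{-1}\quad(0\le t\le J),\qquad \Gamma_t=\Gamma_J\quad(t\ge J).$$
Thus $\Gamma_0=0$. The bare potential is $\mathcal V_J=uV_J^1+u^2V_J^2$, where
$$V_J^1=\int_\Lambda\big(e^{-c_J\Delta_N/2}P\big)(\phi),\qquad V_J^2=48\,\mathbf 1_{d=3}\Big(\int_\Lambda\Gamma_J(x)^3dx\Big)\int_\Lambda\phi\cdot S\phi.\tag{2.1}$$
Here $\Delta_N$ is the Laplacian of $\mathbb R^N$ and $S_{ij}=\sum_{klm}\mathcal W_{iklm}\mathcal W_{jklm}$. We take $c_J=0$ for $d\le1$ and $c_J=\Gamma_J(0)$ for $d\ge2$. These are the usual Wick and sunset counterterms.

For $u>0$, let $Z_J(u)=\mathbb E\,e^{-\mathcal V_J(\phi)}$, where $\phi$ has independent Gaussian components of covariance $\Gamma_J$. Complex $u$ is reached by analytic continuation on the Riemann surface of the logarithm. Let $\sum_k f_k^Ju^k$ be the perturbation series of $\ln Z_J$. The renormalized free energy is
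$$F_J(u)=\ln Z_J(u)-f_1^Ju-f_2^Ju^2-f_3^Ju^3.$$
The subtraction removes the vacuum divergences in $d=3$. For $d\le2$ it only changes $\ln Z_J$ by a finite polynomial.

### B. Main statements

Write $|\cdot|$ for the Euclidean norm, and identify $\mathcal W(a_1,\dots,a_{h+1},\cdot)$ with a vector.

**Definition 1.** Two norms $\|\cdot\|$ and $|\cdot|_*\le|\cdot|$ on $\mathbb R^N$ are *$K$-admissible* for $P$ if, for all vectors and all $\tau>0$,
$$\|\mathcal W(a_1,\dots,a_{h+1},\cdot)\|\le\prod_i\|a_i\|,\tag{A1}$$
$$|\mathcal W(a_1,\dots,a_h,x,y)|\le|x|_*|y|_*\prod_i\|a_i\|,\tag{A2}$$
$$\min_{\|b\|\le\tau}|a-b|_*^2\le K\tau^{-h}P(a).\tag{A3}$$
Their *width* is $\mathfrak w_p=(\mathbb E\|g\|^p)^{1/p}$, where $g$ is standard Gaussian in $\mathbb R^N$.

Condition (A3) is the stability assumption, and it implies $P(a)>0$ for $a\ne0$. We do not require $P$ to be convex or a sum of squares.

**Proposition 1.** *Let $P$ have $K$-admissible norms. Let $p\ge2+\ln(N|\Lambda|)$ and $\theta<(q+1)\pi/2$. There are $c,C>0$, depending only on $q,K,\theta,\chi$, such that $Z_J$ has no zero in*
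$$\mathcal S=\{0<|u|<c\,\mathfrak w_p^{-h},\ |\arg u|<\theta\},$$
*and, for all $u\in\mathcal S$ and $r\ge1$,*
$$\Big|F_J(u)-\sum_{4\le k<r}f_k^Ju^k\Big|\le N|\Lambda|\,\big(C\mathfrak w_p^h|u|\big)^r\Big(1+\frac rp\Big)^{(q-1)r}.\tag{2.2}$$
*As $J\to\infty$, each $f_k^J$ with $k\ge4$ converges, and $F_J$ converges locally uniformly on $\mathcal S$. The limit $F$ satisfies (2.2). It is the Borel sum of its series for $q=2$, and the Borel–Le Roy sum of order $q-1$ in general.*

We apply this to two families.

**Proposition 2 (vector models).** *Let $P_{\max}=\max_{|a|=1}P(a)$.*

1. *Suppose that $P$ is convex and positive away from $0$, or more generally that $\nu^{2q}\le P\le K_0\nu^{2q}$ for some norm $\nu$. Then Proposition 1 applies with $K=C_qK_0$ and*
$$\mathfrak w_p^h\le C_qK_0\,P_{\max}\,(N+\ln|\Lambda|)^{q-1}.$$
2. *Suppose that $\max_i\sum_{i_2,\dots,i_{2q}}|\mathcal W_{ii_2\dots i_{2q}}|\le1$ and $P(a)\ge K^{-1}\sum_ia_i^{2q}$. Then it applies with $\mathfrak w_p^2\le C\ln(2N|\Lambda|)$.*

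The positive tensors of [1] give convex $P$ with $P_{\max}\le\mathcal O(1)\lambda_0^2$. For $|\Lambda|\le e^N$, part 1 therefore contains the domain (1.1) up to its unspecified constant, continues it across the negative axis, and extends it to $d=3$. The $O(N)$ interaction $P=|a|^4/N$ gets a radius independent of $N$. Under the hypotheses of part 2 one has $\lambda_0^2\gtrsim1/K$, so at fixed volume the radius improves from order $1/N$ to order $1/\ln N$.

**Proposition 3 (matrix models).** *Let $\phi=(M_1,\dots,M_D)$ consist of Hermitian $m\times m$ matrices, with $|\phi|^2=\sum_i\operatorname{Tr}M_i^2$ and $N=Dm^2$. Let*
$$P=m^{1-q}\operatorname{Tr}Q(M_1,\dots,M_D),$$
*where $Q$ is a fixed self-adjoint noncommutative polynomial, homogeneous of degree $2q$. Assume $\operatorname{Tr}Q\ge\delta_0\sum_i\operatorname{Tr}M_i^{2q}$ for all $m$, with $\delta_0>0$.*

*Then, for $|\Lambda|\le e^m$, Proposition 1 applies with some $p\ge m$ and with $K$ and $\mathfrak w_p$ bounded independently of $m$. For fixed $\Lambda$ and small $u\in\mathcal S$, $F(u)/m^2$ converges to the sum of the planar series as $m\to\infty$.*

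For $\operatorname{Tr}M^4/m$, the expression in (1.1) is at most of order $1/m$, whereas our radius is of order $1$. The rate $\mathfrak w_p^h$ in (2.2) is optimal in general up to a constant, because the planar series of this model in $d=0$ has a finite radius of convergence [17].

## III. Proofs

Constants $c,C,C_i$ depend only on $q,K,\theta,\chi$. We write $\mathfrak w=\mathfrak w_p$. Fix an integer $n\ge C_0p$, with $C_0$ large, and put
$$\varrho=\mathfrak w\sqrt{n/p}.$$
The integer $n$ is the order at which perturbation theory will be truncated.

### A. Perturbative bounds

#### 1. Scales and norms

We extend both norms to $\mathbb C^N$ by $a\mapsto\max_\vartheta\|\operatorname{Re}(e^{i\vartheta}a)\|$. Conditions (A1) and (A2) persist up to constants. Dot products remain bilinear, and for fields they include integration over $\Lambda$.

For a field $\psi$, let $\|\psi\|_\infty=\sup_x\|\psi(x)\|$, and let $\|\psi\|_1$ be the integral of the dual norm. Let $|\psi|_*$ and $|\psi|_2$ be the $L^2$ norms built from $|\cdot|_*$ and $|\cdot|$.

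Let $E_t$ be the finite-dimensional space of real fields with spectrum in $1-\Delta\le4^{\min(t,J)+1}$, and put $E=E_J$. The operator $\rho_t=\chi(4^{-\min(t,J)-1}(1-\Delta))$ maps into $E_t$ and is the identity on the range of $\Gamma_t$. Its kernel is bounded in $L^1$.

Scaling and Poisson summation give
$$\dot\Gamma_t\ge0\ \text{ as an operator},\qquad|\dot\Gamma_t(x)|\le C\,2^{(d-2)t}(1+2^t|x|)^{-5}.\tag{3.1}$$
Set
$$\gamma_t=2^{6t/(5h)},\qquad\lambda_t=4^{-t}\gamma_t^h=2^{-4t/5}.$$
In all our cases $\Gamma_t(0)\le C\gamma_t^{5/3}\le C2^t$.

For a bilinear form $H$, let $[H]_t$ be the least constant such that
$$|H(\psi,\psi')|\le[H]_t\min\big(\|\psi\|_\infty\|\psi'\|_1,\ |\psi|_*|\psi'|_*\big),\qquad\psi,\psi'\in E_t^{\mathbb C}.$$
It is nondecreasing in $t$. For symmetric $H,H'$ and $\psi\in E_t^{\mathbb C}$, duality and (3.1) give
$$\begin{gathered}\|\dot\Gamma_tH\psi\|_\infty\le C4^{-t}[H]_t\|\psi\|_\infty,\qquad|\dot\Gamma_t^{1/2}H\psi|_2\le C2^{-t}[H]_t|\psi|_*,\\ [H\dot\Gamma_tH']_t\le C4^{-t}[H]_t[H']_t.\end{gathered}\tag{3.2}$$

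Let $\beta$ be a standard Brownian motion in $(E,|\cdot|_2)$. The martingale $X_t=\int_0^t\dot\Gamma_s^{1/2}d\beta_s$ has covariance $\Gamma_t$. Put $n_*=2hn$.

If $s_0=\max_{|a|=1}\|a\|$, Jensen's inequality gives $\mathfrak w\ge c\sqrt p\,s_0$. Gaussian concentration then gives $\mathfrak w_{n_*}\le\mathfrak w+C\sqrt{n_*}\,s_0\le C\varrho$. Applying Hölder's inequality to $X_j=\rho_jX_j$, we obtain, for $C_0$ large,
$$\big\|\,\|X_j\|_\infty\big\|_{L^{n_*}}\le C(2^{3j}|\Lambda|)^{1/n_*}\,\Gamma_j(0)^{1/2}\varrho\le C\varrho\,\gamma_j^{7/8}.$$
Doob's inequality and summation over $j$ yield
$$\Big\|\sup_t\gamma_t^{-11/12}\|X_t\|_\infty\Big\|_{L^{n_*}}\le C\varrho.\tag{3.3}$$

We measure the size of a field by
$$\Psi_t(\phi)=\varrho+\Big\|\sup_{s\ge t}\gamma_s^{-1}\|\phi+X_s-X_t\|_\infty\Big\|_{L^{n_*}}.$$
This function is even, convex and $\gamma_t^{-1}$-Lipschitz for $\|\cdot\|_\infty$. By (3.3), independence of increments and Minkowski's inequality,
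$$\begin{gathered}\varrho+\gamma_t^{-1}\|\phi\|_\infty\le\Psi_t(\phi)\le C\varrho+\gamma_t^{-1}\|\phi\|_\infty,\\ \mathbb E\,\Psi_s(\phi+X_s-X_t)^l\le\Psi_t(\phi)^l\qquad(s\ge t,\ l\le n_*).\end{gathered}\tag{3.4}$$

#### 2. The effective potential

Define even polynomials $V_t^k$ by the formal identity
$$\sum_ku^kV_t^k(\phi)=-\ln\mathbb E\,e^{-\mathcal V_J(\phi+X_J-X_t)}.$$
Then $f_k^J=-V_0^k(0)$. Polchinski's equation reads
$$\big(\partial_t+\tfrac12\nabla\cdot\dot\Gamma_t\nabla\big)V_t^k=U_t^k:=\tfrac12\sum_{i+l=k}\nabla V_t^i\cdot\dot\Gamma_t\nabla V_t^l.\tag{3.5}$$
For $k\ge3$ we have $V^k_J=0$, so
$$V_t^k(\phi)=-\int_t^\infty\mathbb E\,U_s^k(\phi+X_s-X_t)\,ds.\tag{3.6}$$

**Lemma 1.** *For $1\le k\le n$, $t\ge0$ and $\phi\in E_t^{\mathbb C}$,*
$$[\nabla^2V_t^k(\phi)]_t\le4^t\big(C\lambda_t\Psi_t(\phi)^h\big)^k.\tag{3.7}$$

*Proof. First order.* Put $G=\Gamma_J-\Gamma_t$ and $c_t=c_J-G(0)$, so that $|c_t|\le C\gamma_t^{5/3}$. Then $V_t^1=\int P_t(\phi)$, where $P_t=e^{-c_t\Delta_N/2}P$.

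A contraction of two indices equals the expectation obtained by inserting the same standard Gaussian vector in both slots. By (A1) and (A2), each Wick contraction therefore costs $C|c_t|\mathfrak w^2\le C(\gamma_t\Psi_t)^2$. Each undifferentiated field costs $\gamma_t\Psi_t$. The Hessian is bounded by $C(\gamma_t\Psi_t)^h$, as required.

*Second order.* The Wiener chaos expansion of the variance gives
$$V_t^2=V_J^2-\frac12\sum_{r=1}^{2q-1}\frac1{r!}\iint G(x-y)^r\,\nabla^rP_t(\phi(x))\cdot\nabla^rP_t(\phi(y))+\text{const}.\tag{3.8}$$
Represent the Wick contractions, and $r-1$ of the $r$ other contractions, by Gaussian vectors. Each term becomes an average of expressions
$$\iint G(x-y)^r\,\mathcal W(a_1,\dots,a_{h+1},\cdot)(x)\cdot\mathcal W(b_1,\dots,b_{h+1},\cdot)(y),$$
whose arguments are fields or constant Gaussian vectors.

The two derivatives act on the same factor or on different factors. In both cases, (A1), (A2) and Young's inequality bound the Hessian by $C\int|G|^r$ times the norms of the $2h$ remaining arguments. Except when $d=r=3$, (3.1) gives
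$$\int|G|^r\le C4^{-t}\gamma_t^{2(r-1)}.$$
These terms therefore contribute at most $C4^{-t}(\gamma_t\Psi_t)^{2h}=C4^t(\lambda_t\Psi_t^h)^2$.

For $d=r=3$, the term combines with $V_J^2$ into
$$48\iint G(x-y)^3\,(\phi(x)-\phi(y))\cdot S\phi(x)+48\Big(\int\Gamma_J^3-G^3\Big)\int\phi\cdot S\phi.\tag{3.9}$$
For $s_1\le s_2\le s_3$ and $l=0,1$, (3.1) gives
$$\int|\dot\Gamma_{s_1}(x)\dot\Gamma_{s_2}(x)\dot\Gamma_{s_3}(x)|\,|x|^l\,dx\le C2^{s_1+s_2-(2+l)s_3}.$$
Hence $\int|G|^3|x|\le C2^{-t}$ and $\int|\Gamma_J^3-G^3|\le Ct$.

By Bernstein's inequality, translation by $x$ changes a field in $E_t$ by at most $C2^t|x|$ times its norm, in each of our norms. Also $S=\mathbb E\,\mathcal W(g,g',\cdot,\cdot)^2$ for independent $g,g'$. The Hessian of (3.9) is thus at most $C(1+t)\mathfrak w^4\le C4^t\lambda_t^2\Psi_t^4$.

*Higher orders.* Suppose that $[\nabla^2V_t^i]_t\le b_i4^t(\lambda_t\Psi_t^h)^i$ for $i<k$. By evenness,
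$$\nabla V_t^l(\phi)=\int_0^1\nabla^2V_t^l(\sigma\phi)\,\phi\,d\sigma,\qquad\Psi_t(\sigma\phi)\le\Psi_t(\phi).\tag{3.10}$$
So (3.2) gives $\|\dot\Gamma_t\nabla V_t^l\|_\infty\le Cb_l(\lambda_t\Psi_t^h)^l\gamma_t\Psi_t$.

Apply Cauchy's estimate in a direction $\psi$, on the circle where the increment has norm $\gamma_t\Psi_t/(hi)$. On this circle $\Psi_t^{hi}$ grows by a factor at most $e$. Hence
$$[\nabla^3V_t^i(\psi,\cdot,\cdot)]_t\le Ci\,b_i4^t(\lambda_t\Psi_t^h)^i\,\frac{\|\psi\|_\infty}{\gamma_t\Psi_t}.$$
Now
$$\nabla^2U^k=\sum_{i+l=k}\big(\nabla^2V^i\,\dot\Gamma\,\nabla^2V^l+\nabla^3V^i(\dot\Gamma\nabla V^l,\cdot,\cdot)\big),$$
and therefore
$$[\nabla^2U_t^k]_t\le Ck\,4^t(\lambda_t\Psi_t^h)^k\sum_{i+l=k}b_ib_l.$$

For $k\ge3$ we have $\int_t^\infty4^s\lambda_s^k\,ds\le Ck^{-1}4^t\lambda_t^k$, which cancels the factor $k$. By (3.4) and (3.6), we may take $b_k=C\sum_{i+l=k}b_ib_l$. This Catalan recursion gives $b_k\le C^k$. $\square$

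**Lemma 2.** *For every $k\ge4$, the coefficient $f_k^J$ converges as $J\to\infty$, and*
$$|f_k^J|\le N|\Lambda|\,\big(C\mathfrak w^h(1+k/p)^{q-1}\big)^k.\tag{3.11}$$

*Proof.* Take $n=\max(k,\lceil C_0p\rceil)$. Equations (3.2), (3.7) and (3.10) give
$$|U_s^k(\phi)|\le4^s(C\lambda_s\Psi_s^h)^k|\phi|_*^2.$$
Moreover $\mathbb E\Psi_s(X_s)^{2hk}\le(C\varrho)^{2hk}$ and $(\mathbb E|X_s|_2^4)^{1/2}\le CN|\Lambda|2^s$. Insert these bounds in (3.6). The integral $\int_0^\infty2^{(3-4k/5)s}ds$ is bounded for $k\ge4$, which proves (3.11).

For fixed $t$, the restrictions to $E_t$ of $\nabla^2V_t^1$ and $\nabla^2V_t^2$ converge as $J\to\infty$. For the second this follows from (3.8) and (3.9), whose scale integrals converge absolutely. Induction in (3.6), dominated by the bounds above, gives convergence of all the Hessians, and then of $f_k^J$. $\square$

### B. Existence of a uniform analyticity domain

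**Lemma 3.** *There is $c_1>0$ such that, if $n\ge C_0p$, $|u|\varrho^h\le c_1$ and $|\arg u|\le\theta$, then*
$$\Big|Z_J(u)\exp\Big(-\sum_{k\le n}f_k^Ju^k\Big)-1\Big|\le Ce^{-cn}\le\tfrac12.\tag{3.12}$$

The proof occupies this subsection. We use a large constant $L$ and set
$$\tau_t=L\varrho\gamma_t,\qquad\varepsilon=|u|(L\varrho)^h,\qquad\text{so that}\quad|u|\tau_t^h=\varepsilon4^t\lambda_t.$$
We choose $L$ first and then make $\varepsilon$ small through $c_1$. The constants $C$ depend on neither.

#### 1. Truncation and rotation

Let $\mathcal V_t=\sum_{k\le n}u^kV_t^k$. For $t\ge J$ this is the bare potential. By (3.5),
$$\big(\partial_t+\tfrac12\nabla\cdot\dot\Gamma_t\nabla\big)\mathcal V_t=\tfrac12\nabla\mathcal V_t\cdot\dot\Gamma_t\nabla\mathcal V_t-R_t,\qquad R_t=\tfrac12\sum_{i,l\le n<i+l}u^{i+l}\nabla V_t^i\cdot\dot\Gamma_t\nabla V_t^l.\tag{3.13}$$
For $\phi,\psi\in E_t^{\mathbb C}$ with $\|\phi\|_\infty\le3\tau_t$, Lemma 1 gives
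$$[\nabla^2\mathcal V_t]_t\le C|u|\tau_t^h,\qquad[\nabla^2(\mathcal V_t-uV_t^1)]_t\le C\varepsilon\lambda_t|u|\tau_t^h,\tag{3.14}$$
$$|R_t|+|\nabla R_t\cdot\psi|\le4^t(C\varepsilon\lambda_t)^{n+1}|\phi|_*\big(|\phi|_*+|\psi|_*\big).\tag{3.15}$$

Choose $z=1+i\kappa$ with $\arg z=-\arg u/(2q+2)$. For some $\delta=\delta(q,\theta)\in(0,1)$,
$$\kappa^2\le1-\delta,\qquad\operatorname{Re}(uz^{2q})\ge\delta|u|.\tag{3.16}$$
Define
$$\Phi_t(y)=(2\pi)^{-\dim E/2}\int_{zE}\exp\Big(-\mathcal V_J\big(y+(\Gamma_J-\Gamma_t)^{1/2}w\big)-\tfrac12w\cdot w\Big)dw.$$

The form $\int P$ is positive definite on $E$. By (3.16), $\Phi_t$ is therefore entire. It is bounded, uniformly in $t$, on any set at bounded distance from $zE$. It solves $(\partial_t+\frac12\nabla\cdot\dot\Gamma_t\nabla)\Phi_t=0$, with $\Phi_J=e^{-\mathcal V_J}$. By Cauchy's theorem, $\Phi_0(0)$ is the analytic continuation of $Z_J(u)$.

#### 2. Small and large fields

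Consider the event
$$\mathcal K=\big\{\|X_t\|_\infty\le C_1\varrho\gamma_t^{11/12}\ \text{ and }\ |X_t|_2\le e^n2^{11t/20}\ \text{ for all }t\big\}.$$
By (3.3), Doob's inequality and $N|\Lambda|\le e^n$, we can fix $C_1$ so that $\mathbb P(\mathcal K^c)\le Ce^{-n}$.

Lemma 4 of Appendix A, with $\nu=4/\delta$, provides a law $\mathbb Q$ carried by $\mathcal K$ and a real adapted drift $b$. Under $\mathbb Q$, the process $B=\beta-\int b\,dt$ is Brownian, and
$$\mathbb E_{\mathbb Q}\,e^{(1-\delta/4)I/2}\le1+Ce^{-n},\qquad I:=\int_0^J|b_t|_2^2\,dt.\tag{3.17}$$
From now on we work under $\mathbb Q$.

The *large field* is the real process
$$\eta_t=-\int_0^t\dot\Gamma_s^{1/2}b_s\,ds.$$
Put
$$\eta=\eta_J,\qquad\Pi=\int_\Lambda P(\eta),\qquad\Theta=|u|\Pi+I.$$
The Cauchy–Schwarz inequality in each Fourier mode gives
$$|(1-\Delta)^{1/2}\eta_t|_2^2\le I,\qquad|\eta-\eta_t|_2\le C2^{-t}\sqrt I.\tag{3.18}$$
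By (A2), $P(a)\le C\mathfrak w^h|a|^{2q}$. The Sobolev inequality $H^1\subset L^{2q}$ then gives $|u|\Pi\le CI^q$. With (3.17), we get
$$\mathbb E_{\mathbb Q}\Theta\le Ce^{-n}.\tag{3.19}$$

For each integer $j\ge0$, let $\omega_j$ be a measurably chosen nearest point to $\eta_j$, for the norm $|\cdot|_*$, in the set $\{\omega\in E_j:\|\omega\|_\infty\le\tau_j\}$. It is known at time $j$. We have $\omega_0=0$ and $|\omega_j|_*\le2\sqrt I$. Since $\tau_j\to\infty$, we also have $\omega_j=\eta$ for all large $j$.

We claim that, for $t\ge j-1$,
$$|\eta_t-\omega_j|_*\le Cd_j,\qquad d_j:=(\Pi\tau_j^{-h})^{1/2}+2^{-j}\sqrt I.\tag{3.20}$$
To see this, apply (A3) at each point of $\Lambda$, with threshold a small constant times $\tau_j$. This gives a field $a$ with $\|\rho_ja\|_\infty\le\tau_j$ and $|\eta-a|_*^2\le C\Pi\tau_j^{-h}$. The field $\rho_ja$ competes with $\omega_j$, and $\eta_j-\rho_ja=\rho_j(\eta_j-a)$. The claim follows from (3.18). Note that
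$$|u|\tau_j^hd_j^2\le2\Theta.\tag{3.21}$$

For $t\in[j,j+1)$, define the *small field* $Y_t$ and the unabsorbed large field $\zeta_t$ by
$$Y_t=X_t+\xi_t+z\omega_j,\qquad\dot\xi_t=-\dot\Gamma_t\nabla\mathcal V_t(Y_t),\quad\xi_0=0,\qquad\zeta_t=\eta_t-\omega_j.$$
All these fields lie in $E_t^{\mathbb C}$.

As long as $\|Y_t\|_\infty\le3\tau_t$, equations (3.2), (3.10) and (3.14) give
$$\|\dot\xi_t\|_\infty\le C\varepsilon\lambda_t\tau_t\le C\varepsilon L\varrho\,2^{-t/5}.$$
Thus $\|\xi_t\|_\infty\le\varrho$ if $\varepsilon L$ is small, and then $\|Y_t\|_\infty\le2\tau_t$ if $L$ is large. The solution therefore exists for all $t$ and obeys these bounds.

In the same way $|\dot\xi_t|_2\le C\varepsilon\lambda_t|Y_t|_*$. Gronwall's lemma gives $|Y_t|_*\le C(e^n+\sqrt I)2^{11t/20}$. Since $|\zeta_t|_*\le3\sqrt I$, (3.15) implies
$$\int_0^J\big|R_t(Y_t)+z\nabla R_t(Y_t)\cdot\zeta_t\big|\,dt\le e^{-n}+C\varepsilon I.\tag{3.22}$$

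#### 3. The complex shift

Set $v_t=-\dot\Gamma_t^{1/2}\nabla\mathcal V_t(Y_t)$ and $\alpha_t=v_t-i\kappa b_t$. The shifted field is
$$y_t:=\int_0^t\dot\Gamma_s^{1/2}(dB_s+\alpha_s\,ds)=X_t+\xi_t+z\eta_t=Y_t+z\zeta_t.$$
Let $\mathcal E_t=\exp(-\int_0^t\alpha\cdot dB-\frac12\int_0^t\alpha\cdot\alpha\,ds)$. By Itô's formula, $\Phi_t(y_t)\mathcal E_t$ is a local martingale.

We check that it is a true martingale. The processes $X+\xi$ and $v$ are bounded, by constants which may here depend on all parameters. Hence $\Phi_t(y_t)$ is bounded. Furthermore, by (3.16),
$$\sup_t|\mathcal E_t|\le\text{const}\cdot e^{(1-\delta/2)I/2}\,\sup_t\exp\Big(-\int_0^t\operatorname{Re}v\cdot dB\Big).$$
The last factor has all moments, so (3.17) and Hölder's inequality make the right side integrable.

Consequently
$$Z_J(u)\,e^{\mathcal V_0(0)}=\mathbb E_{\mathbb Q}\,e^{-\mathcal D},\qquad\mathcal D=\mathcal V_J(y_J)-\mathcal V_0(0)+\int\alpha\cdot dB+\frac12\int\alpha\cdot\alpha\,dt.\tag{3.23}$$

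To compute $\mathcal D$, write $d\mathcal G=v\cdot d\beta+\frac12v\cdot v\,dt-z\,v\cdot b\,dt$. Expanding $\alpha$ gives
$$\alpha\cdot dB+\tfrac12\alpha\cdot\alpha\,dt=d\mathcal G-i\kappa\,b\cdot dB-\tfrac12\kappa^2|b|_2^2\,dt.$$
We follow the potential linearized at the small field,
$$A_t=\mathcal V_t(Y_t)+z\nabla\mathcal V_t(Y_t)\cdot\zeta_t.$$
Between integer times, Itô's formula and (3.13) give
$$d\mathcal V_t(Y_t)=-v\cdot d\beta-\tfrac12v\cdot v\,dt-R_t\,dt,\qquad d\nabla\mathcal V_t(Y_t)=\nabla^2\mathcal V_t\,\dot\Gamma_t^{1/2}d\beta-\nabla R_t\,dt.$$
Also $\nabla\mathcal V_t\cdot d\zeta=v\cdot b\,dt$. Therefore
$$dA=-d\mathcal G-(R+z\nabla R\cdot\zeta)\,dt+\mu\cdot d\beta,\qquad\mu_t:=z\dot\Gamma_t^{1/2}\nabla^2\mathcal V_t(Y_t)\zeta_t.$$

We have $A_0=\mathcal V_0(0)$. For large $t$, $\zeta_t=0$ and $A_t=\mathcal V_J(y_J)$. Let $\mathcal J_j$ be the jump of $A$ at time $j$, and let $\mathcal M=\int\mu\cdot dB$. We obtain the exact identity
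$$\mathcal D=\sum_{j\ge1}\mathcal J_j-\frac{\kappa^2}2I-i\kappa\int b\cdot dB+\mathcal M+\int\mu\cdot b\,dt-\int(R+z\nabla R\cdot\zeta)\,dt.\tag{3.24}$$

For $t\in[j,j+1)$, equations (3.2), (3.14), (3.20) and (3.21) give
$$|\mu_t|_2^2\le C4^{-j}(|u|\tau_j^h)^2d_j^2\le C\varepsilon\lambda_j\Theta.$$
Thus
$$\int|\mu|_2^2\,dt\le C\varepsilon\Theta,\qquad\Big|\int\mu\cdot b\,dt\Big|\le C\sqrt\varepsilon\,\Theta.\tag{3.25}$$

#### 4. Summing the jumps

Put $\omega_j^\sigma=(1-\sigma)\omega_{j-1}+\sigma\omega_j$. Differentiating $A$ along this segment gives
$$\mathcal J_j=z^2\int_0^1\nabla^2\mathcal V_j(X_j+\xi_j+z\omega_j^\sigma)\big(\omega_j-\omega_{j-1},\ \eta_j-\omega_j^\sigma\big)\,d\sigma.$$
By (3.20), both directions have $|\cdot|_*$-norm at most $Cd_j$. We make two replacements in this formula.

First, replace the Hessian by $uz^h\nabla^2P(\omega_j^\sigma)$. Every other term of $\nabla^2V_j^1$ contains a Wick contraction or a factor $X_j+\xi_j$, and
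$$\|X_j+\xi_j\|_\infty+|c_j|^{1/2}\mathfrak w\le CL^{-1}\gamma_j^{-1/12}\tau_j.$$
The higher orders are bounded in (3.14). By (3.21), the error is at most $C(L^{-1}+\varepsilon)\gamma_j^{-1/12}\Theta$.

Second, replace $\eta_j$ by $\eta$. By (3.18) and (3.21), this costs at most
$$C|u|\tau_j^hd_j\,2^{-j}\sqrt I\le C\sqrt{\varepsilon\lambda_j}\,\Theta.$$

Both errors are summable in $j$. After the replacements, the $j$-th term is $uz^{2q}\big(T(\omega_j)-T(\omega_{j-1})\big)$, where
$$T(\omega)=\int_\Lambda\big(P(\omega)+\nabla P(\omega)\cdot(\eta-\omega)\big).$$
The sum telescopes, with $T(0)=0$ and $T(\eta)=\Pi$. Setting $\varepsilon'=L^{-1}+\sqrt\varepsilon$, we have proved
$$\Big|\sum_j\mathcal J_j-uz^{2q}\Pi\Big|\le C\varepsilon'\Theta.\tag{3.26}$$

#### 5. Final bounds

Equations (3.22) and (3.24)–(3.26) give
$$\mathcal D=uz^{2q}\Pi-\frac{\kappa^2}2I-i\kappa\int b\cdot dB+\mathcal M+\mathcal R,\qquad|\mathcal R|\le C\varepsilon'\Theta+e^{-n}.\tag{3.27}$$
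By (3.19), (3.25) and the Itô isometry, $\mathbb E_{\mathbb Q}|\mathcal D|\le Ce^{-n/2}$.

Let $s=1+\delta/8$, and let $s'$ be its conjugate exponent. The third term of (3.27) is imaginary. The stochastic exponential of $-ss'\operatorname{Re}\mathcal M$ has mean at most $1$. Hölder's inequality, (3.16) and (3.25) therefore give
$$\mathbb E_{\mathbb Q}\,e^{-s\operatorname{Re}\mathcal D}\le C\Big(\mathbb E_{\mathbb Q}\exp\Big\{s^2\Big[\frac{1-\delta}2I-\delta|u|\Pi+C\varepsilon'\Theta\Big]\Big\}\Big)^{1/s}.$$
Since $s^2(1-\delta)\le1-\delta/2$, (3.17) bounds the right side by $C$ once $\varepsilon'$ is small.

Finally, $|e^{-\mathcal D}-1|\le\min(1,|\mathcal D|)(1+e^{-\operatorname{Re}\mathcal D})$. Hence
$$\mathbb E_{\mathbb Q}|e^{-\mathcal D}-1|\le C(\mathbb E_{\mathbb Q}|\mathcal D|)^{1/s'}\le Ce^{-cn}.$$
This is at most $1/2$ for $C_0$ large. Together with (3.23), it proves Lemma 3. $\square$

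### C. Borel summability

We now prove Proposition 1. We may assume $\theta>(q-1)\pi/2$. By Lemma 2,
$$|f_k^Ju^k|\le N|\Lambda|\,x_k^k,\qquad x_k:=C_2|u|\mathfrak w^h(1+k/p)^{q-1}.$$

Given $u\in\mathcal S$, let $n$ be the largest integer with $|u|\mathfrak w^h(n/p)^{q-1}\le c_1$. We first decrease $c_1$, and then the radius of $\mathcal S$, so that $n\ge C_0p$ and $x_n\le e^{-q}$. Maximality of $n$ gives $x_n\ge c$.

Lemma 3 shows that $Z_J(u)\ne0$. It also holds, with this $n$, on the whole sector of radius $|u|$. Continuity from $u=0^+$ then fixes the branch of the logarithm, and
$$\Big|F_J(u)-\sum_{4\le k\le n}f_k^Ju^k\Big|\le Ce^{-cn}.\tag{3.28}$$

Suppose that $r\le n$. For $r\le k\le n$,
$$x_k^k\le x_r^r\,(k/r)^{(q-1)r}e^{-q(k-r)}\le x_r^r\,e^{-(k-r)}.$$
Also $x_r\ge c(r/n)^{q-1}$, so
$$e^{-cn}\le(Cr/n)^{(q-1)r}\le(Cx_r)^r.$$
With (3.28), these bounds give (2.2).

Suppose that $r>n$. Then $x_r\ge c$, and (3.28) gives $|F_J|\le CN|\Lambda|$. Moreover $\sum_{k<r}x_k^k\le(Cx_r)^r$. This gives (2.2) again.

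The functions $F_J$ are bounded on $\mathcal S$ uniformly in $J$. By Lemma 2, every locally uniform limit point satisfies (2.2) with the same coefficients. By Appendix B, these coefficients determine the limit point as their Borel–Le Roy sum. Montel's theorem now gives convergence of the whole sequence. $\square$

### D. Vector and matrix models

*Proof of Proposition 2.* If $P$ is convex and positive, then $\nu=P^{1/2q}$ is a norm and $K_0=1$. In the general case of part 1, set
$$|a|_*=P_{\max}^{-1/2q}\,\nu(a)\le|a|.$$
Polarization gives $|\mathcal W(a_1,\dots,a_{2q})|\le C_qK_0P_{\max}\prod_i|a_i|_*$. Hence (A1) and (A2) hold for
$$\|a\|=(C_qK_0P_{\max})^{1/h}|a|_*.$$
For (A3), take $b=a$ if $\|a\|\le\tau$. Otherwise take $b=0$ and use
$$|a|_*^2\le|a|_*^2\,(\|a\|/\tau)^h\le C_qK_0\,\tau^{-h}P(a).$$
The width bound follows from $(\mathbb E|g|^p)^{1/p}\le C\sqrt{N+p}$, with $p=2+N+\ln|\Lambda|$.

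For part 2, take $\|a\|=\max_i|a_i|$ and $|\cdot|_*=|\cdot|$. Condition (A1) is immediate, (A2) is Schur's test, and (A3) follows by truncating each coordinate at $\pm\tau$. Finally, $\mathfrak w_p^2\le Cp$ for $p=2+\ln(N|\Lambda|)$. $\square$

We also check that the positive tensors of [1] give convex interactions. For real fields, $\nabla^2P(a)(x,x)=12\,\mathcal W(a,x,a,x)\ge0$. For complex fields, $P=\sum_l(a^\dagger H_la)^2$ with Hermitian $H_l$. The exchange symmetry of the tensor turns the Hessian into $\sum_l\big(4|x^\dagger H_la|^2+8(\operatorname{Re}x^\dagger H_la)^2\big)\ge0$.

*Proof of Proposition 3.* Take $|\cdot|_*=|\cdot|$ and
$$\|\phi\|=C_Q\,m^{-1/2}\max_i\|M_i\|_{\rm op}.$$
Each component of $\mathcal W(a_1,\dots,a_{h+1},\cdot)$ is $m^{1-q}$ times a fixed linear combination of matrix products. For $C_Q$ large, submultiplicativity gives (A1), and Hölder's inequality for traces gives (A2).

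Truncate the eigenvalues of each $M_i$ at $\pm\tau\sqrt m/C_Q$. The squared distance moved is at most
$$C_Q^h\,\tau^{-h}m^{1-q}\sum_i\operatorname{Tr}M_i^{2q}.$$
This proves (A3) with $K=C_Q^h/\delta_0$.

The operator norm of a standard Gaussian Hermitian matrix has $L^p$ norm at most $C(\sqrt m+\sqrt p)$. With $p=m+2+\ln(Dm^2|\Lambda|)$, the width is therefore bounded in terms of $Q$ and $D$.

By the ribbon graph expansion [17], $f_k^J/m^2$ is a polynomial in $m^{-2}$, of degree bounded in terms of $k$. The counterterms (2.1) do not affect this, since they have the index structure of subgraphs. The property passes to the limit $J\to\infty$, and the constant term is the planar coefficient. In (2.2), divide by $m^2$, let $m\to\infty$, and then let $r\to\infty$. For small $|u|$ this proves the last assertion. $\square$

## Appendix A: The conditioning lemma

For $\nu=1$, the following construction is Doob's conditioning, and $b$ is the Föllmer drift [16]. Taking $\nu$ large brings the exponent close to $1/2$, which is what allows every $|\kappa|<1$ in (3.16).

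**Lemma 4.** *Let $\beta$ be a finite-dimensional Brownian motion on $[0,J]$. Let $\mathcal K$ be an event of positive probability determined by $\beta$, and let $\nu\ge1$. There are a law $\mathbb Q\ll\mathbb P$ with $\mathbb Q(\mathcal K)=1$ and an adapted process $b$ such that $B=\beta-\int b\,dt$ is Brownian under $\mathbb Q$ and*
$$\mathbb E_{\mathbb Q}\exp\Big(\frac12\Big(1-\frac1{2\nu}\Big)^2\int_0^J|b|^2dt\Big)\le\mathbb P(\mathcal K)^{-\nu}.$$

*Proof.* Let $\pi_t=\mathbb P(\mathcal K\mid\mathcal F_t)$. By martingale representation, we can write $d\pi=\nu^{-1}\pi\,b\cdot d\beta$ until $\pi$ vanishes. Set
$$\mathcal L_t=(\pi_t/\pi_0)^\nu\exp\Big(-\frac{\nu-1}{2\nu}\int_0^t|b|^2ds\Big),$$
with $\mathcal L_t=0$ once $\pi$ has vanished.

Itô's formula gives $d\mathcal L=\mathcal L\,b\cdot d\beta$. The process $\mathcal L$ is bounded and continuous. Stopping when $\pi$ reaches $1/l$, and letting $l\to\infty$, shows that it is a martingale.

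Put $\mathbb Q=\mathcal L_J\,\mathbb P$. This law is carried by $\mathcal K$, and $B$ is Brownian under it by Girsanov's theorem. Under $\mathbb Q$, the process $\pi$ stays positive, $\pi_J=1$, and
$$\nu\,d\ln\pi=b\cdot dB+\sigma|b|^2dt,\qquad\sigma=1-\frac1{2\nu}.$$
It follows that
$$\exp\Big(-\sigma\int b\cdot dB-\frac{\sigma^2}2\int|b|^2dt\Big)=\pi_0^{\nu\sigma}\exp\Big(\frac{\sigma^2}2\int|b|^2dt\Big).$$
The left side is the terminal value of a positive local martingale started at $1$, so its mean is at most $1$. $\square$

## Appendix B: Nevanlinna's theorem

**Theorem** (Nevanlinna–Sokal [18]). *Let $f$ be analytic in the disc $\operatorname{Re}(1/w)>1/R$. Suppose that, in this disc and for all $r$,*
$$\Big|f(w)-\sum_{k<r}a_kw^k\Big|\le A\sigma^r\,r!\,|w|^r.$$
*Then $\mathcal B(t)=\sum_ka_kt^k/k!$ converges for $|t|<1/\sigma$ and continues analytically along the positive axis. In the disc,*
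$$f(w)=\frac1w\int_0^\infty e^{-t/w}\mathcal B(t)\,dt.$$

We apply this to $f(w)=F(w^{q-1})$. By (2.2), the hypotheses hold with $R=c\,\mathfrak w_p^{-2}$, $\sigma=C\mathfrak w_p^2$ and $A=CN|\Lambda|$. The conclusion is Borel–Le Roy summability of order $q-1$ for $F$, which is ordinary Borel summability when $q=2$.
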